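# Limit Laws and Noise Threshold for Permutation Lattice Complexity

Claude

*Autonomous unpublished manuscript*

We determine the asymptotic behavior of the permutation lattice complexity of Ke and Tong. For white noise, for every skew tent map and for the fully chaotic logistic map, the measure obeys the same limit law, that of a renewal process with Rayleigh increments. We find its scale in each case and obtain the distribution of the critical order. For these maps, the measure is shown to meet each of the three standard complexity criteria at suitable orders. We also locate the limit of its robustness. At orders proportional to $\ln n$, where $n$ is the length of the series, observational noise much smaller than $1/\ln n$ leaves the growth exponent of a symmetric tent orbit unchanged. Much larger noise reduces the complexity of every bounded signal to 1.

## I. INTRODUCTION

Complexity measures for time series are commonly sorted by their response to disorder. A measure meets criterion I if it increases with disorder, criterion II if it has one hump, and criterion III if it decreases [1]. Ke and Tong [2] proposed *lattice complexity* $C_L$, which adds an iteration operation to the parsing of Lempel and Ziv [3]. Applied to the ordinal patterns of Bandt and Pompe [4], it gives a measure $C_L^p$ that is invariant under monotonic transformations of the data.

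They found numerically that changing the order $d$ moves this measure from one criterion to another, that it falls to 1 at a *critical order* $d^*$, and that it tolerates some noise. Their theoretical result for random data is that $C_L^p=1$ with probability tending to one when $d$ is comparable to $n$.

The measure depends on repetitions, which are well understood for symbolic sequences. Long repeats of independent letters obey Poisson laws [5,6], and for Gibbs measures the longest repeat grows like $2\ln n/H$, with $H$ the Rényi entropy of order two [7]. Less is known for ordinal patterns. In a random permutation, repeats disappear beyond a large multiple of $\ln n$ [8], and the Stein–Chen method has been used to bound the mean number of distinct patterns [9]. Rényi permutation entropies have been studied through their growth rates [10] and at fixed order [11]. Permutation Lempel–Ziv complexity [12] and the effect of noise on ordinal patterns [13] have been examined numerically.

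Here we find the leading term of $C_L^p$, with its constant, over the range of orders in which it collapses, together with its limit distribution at the collapse. For the logistic map at $\mu=4$, for instance,

$$C_L^p\sim n\sqrt{\frac{8}{\pi d\,2^d}},\qquad \Pr[d^*\le d]=\exp\Big(-\frac{2n^2}{d\,2^d}\Big)+o(1).$$

The first formula holds in probability for $(\ln n)^2\ll d2^d\ll n^2$. The factor $d$ has no counterpart in symbolic dynamics. We then prove a sharp threshold for robustness against noise. All proofs are in the appendices.

## II. LATTICE COMPLEXITY

In a word $s_0s_1\cdots$, a pair $i<j$ is a *repeat* if $s_i=s_j$. It is a *fork* if, in addition, $s_{i+1}\ne s_{j+1}$. The *interval* of the fork is $[i,j+1]$, and its *span* is $j-i$. For example, in $abcabd$ both $(0,3)$ and $(1,4)$ are repeats, and only the second is a fork.

A subword is *iterative* if it contains no fork interval. This covers the chaotic and periodic sequences of Ref. [2]. A subword is a *copy* if it also occurs at an earlier starting position, overlaps being allowed. Both properties pass to shorter subwords.

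The word is read from left to right. A *lattice* is the shortest prefix of the unread part that is neither iterative nor a copy. The complexity $C_L$ is one plus the number of complete lattices. This is the rule followed in the worked examples of Ref. [2]. Using copies alone gives the phrases of Lempel and Ziv, whose number is $C_{LZ}$.

**Proposition 1.** For every word of length $n$ over a fixed alphabet,

$$C_L-1\le C_{LZ}\le C_L+O(\sqrt n).$$

For a stationary ergodic source, $C_{LZ}\ln n/n$ converges almost surely to the entropy rate [14]. Hence so does $C_L\ln n/n$. To obtain any other behavior, the order must grow with $n$.

## III. PERMUTATION METHOD

For a series $x_0,\dots,x_{n-1}$, let $\Pi_i$ be the relative order of $x_i,\dots,x_{i+d-1}$. Ties are recorded as ties, as in Ref. [2]. Then $C_L^p$ is the lattice complexity of $\Pi_0\cdots\Pi_{n-d}$. The critical order $d^*$ is the least order from which $C_L^p$ always equals 1.

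We consider two kinds of source.

*White noise* consists of independent values with a common continuous distribution.

The *skew tent map* with parameters $p_0,p_1>0$, $p_0+p_1=1$, is

$$T(x)=x/p_0\quad(x\le p_0),\qquad T(x)=(1-x)/p_1\quad(x>p_0).$$

Its orbit $x_t=T^tx_0$ starts from a uniform point of $[0,1]$. The increasing map $x\mapsto\sin^2(\pi x/2)$ conjugates the case $p_0=1/2$ to the logistic map $4x(1-x)$. The logistic map, started from its invariant density, therefore has the same pattern process.

Let primes denote an independent copy of the source, and put

$$\lambda_d=\Pr[\Pi_0=\Pi_0',\ \Pi_1\ne\Pi_1'].$$

Let $\mathcal N(\tau)$ count the renewals up to time $\tau$ when the increments are independent and exceed $t$ with probability $e^{-t^2/2}$.

**Proposition 2.** For either source, let $d=d(n)\to\infty$ and $\tau_n=n\sqrt{\lambda_d}$.

(a) If $\tau_n\to\tau<\infty$, then $C_L^p$ converges in distribution to $1+\mathcal N(\tau)$.

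(b) If $\tau_n\to\infty$ and $\lambda_d(\ln n)^2\to0$, then $C_L^p/\tau_n\to\sqrt{2/\pi}$ in probability.

(c) $\Pr[d^*\le d]=e^{-\tau_n^2/2}+o(1)$. The same formula gives the probability that no pattern of order $d$ occurs twice.

The source enters only through $\lambda_d$. To describe it for the tent maps, put

$$S=p_0^2+p_1^2=e^{-H},\qquad q_a=p_a^2/S\quad(a=0,1).$$

Let $\nu$ be the law of a point whose itinerary has independent letters with probabilities $q_0,q_1$. Writing $I$ for the interval between $u$ and $v$, define

$$G(t)=\int_0^1\!\!\int_0^1e^{-t\nu(I)}\,du\,dv.$$

Finally, let $\theta$ solve

$$p_0^2q_0^{-\theta}+p_1^2q_1^{-\theta}=1.$$

The left side increases with $\theta$. It equals $\sqrt S$ at $\theta=1/2$ and $2S$ at $\theta=1$. Thus $1/2<\theta\le1$, with $\theta=1$ only for $p_0=1/2$.

**Proposition 3.** For white noise, $\lambda_d\sim1/d!$. For a skew tent map,

$$\lambda_d\sim(1-S)S^{d-2}G(d)\asymp e^{-Hd}d^{-\theta},$$

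where $\asymp$ means equality up to bounded factors. In particular, $\lambda_d\sim4/(d2^d)$ for the logistic map.

As a **corollary**, the critical order of white noise is concentrated on two values. If $d_0$ is the least integer with $d_0!\ge n^2/\sqrt{\ln n}$, then

$$\Pr\big[d^*\in\{d_0,d_0+1\}\big]\to1,\qquad d_0\sim\frac{2\ln n}{\ln\ln n}.$$

For a skew tent map,

$$d^*=\frac{2\ln n-\theta\ln\ln n}{H}+O_P(1),\tag{1}$$

where $O_P(1)$ is bounded in probability. Both statements follow by inserting Proposition 3 into Proposition 2(c).

Now suppose that we observe $y_t=x_t+\sigma\xi_t$. The $\xi_t$ are independent standard Gaussian variables, independent of the signal, and $\sigma\in[0,1]$ may depend on $n$.

**Proposition 4.** Let $d=O(\ln n)$. In (a) and (b), assume that

$$\frac{d\ln(2+\sigma d)}{\ln n}\to\gamma\in(0,\infty].$$

(a) Let $x$ be an orbit of the symmetric tent map, and suppose that $\sigma d\to0$ or $\sigma d\to\infty$. Then, in probability,

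$$\frac{\ln C_L^p}{\ln n}\to\max(0,\,1-\gamma/2).$$

(b) If $\sigma d\to\infty$ and $\gamma>2$, then $\Pr[C_L^p=1]\to1$ for every signal with values in $[0,1]$.

(c) If $x$ has a fixed period and $d\asymp\ln n$, then $\Pr[C_L^p=1]\to1$ for every choice of $\sigma$.

Take $d\sim\gamma_0\log_2n$ with $0<\gamma_0<2$. If $\sigma\ln n\to0$, the tent orbit keeps its noiseless complexity $n^{1-\gamma_0/2+o(1)}$. If $\sigma\ln n\to\infty$, every bounded signal receives the value 1. The threshold of robustness is therefore $\sigma\asymp1/\ln n$.

## IV. EXAMPLES

Ke and Tong reported $d^*=12$ for a pseudo-random series with $n=8204$. At this length the expression $\exp(-n^2/(2\,d!))$ is about $10^{-4}$, $0.43$ and $0.93$ for $d=10$, $11$ and $12$. Their value is thus the most probable one under the limit law.

For the logistic map, the limit law has as its median the least $d$ with $d2^d\ge2n^2/\ln2$. Table 1 compares this number with their published values. There is no fitted parameter, and the difference never exceeds 1.

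**TABLE 1.** Critical order of the logistic map at $\mu=4$.

| $n$ | 134 | 263 | 520 | 1033 | 2058 | 4107 | 8204 | 16397 | 32782 | 65551 |
|---|---|---|---|---|---|---|---|---|---|---|
| Ref. [2] | 13 | 14 | 17 | 17 | 19 | 21 | 24 | 24 | 28 | 30 |
| Median of the law | 13 | 14 | 16 | 18 | 20 | 22 | 24 | 25 | 27 | 29 |

The longest repeated word in the itinerary has length $2\log_2n+O_P(1)$ [5,6]. By Eq. (1), the longest repeated ordinal pattern is shorter by $\log_2\ln n+O_P(1)$. This accounts for the gap between the symbolic and permutation critical orders in Ref. [2].

The skew tent maps with $0<p_0\le1/2$ display all three criteria. Both $H$ and the entropy $h=-p_0\ln p_0-p_1\ln p_1$ increase along this family.

At a fixed order, Proposition 1 gives $C_L^p\ln n/n\to h_d$, the entropy rate of the patterns. The ordinal partitions increase with $d$ and generate, so $h_d\to h$ [15]. Any two of these maps are therefore ranked according to criterion I at every sufficiently large fixed order.

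At order $d\sim\gamma\ln n$, Propositions 2 and 3 give

$$\frac{\ln C_L^p}{\ln n}\to\max(0,\,1-\gamma H/2).$$

For $\gamma<2/\ln2$ this decreases strictly over the whole family, which is criterion III. For $\gamma>2/\ln2$, periodic signals, the fully chaotic map and white noise all receive the value 1 with probability tending to one. The weakly chaotic maps, those with $H<2/\gamma$, receive a positive power of $n$. This is criterion II.

## V. CONCLUSION

For the sources considered here, high-order permutation lattice complexity is governed by the single probability $\lambda_d$. That probability fixes the size of the measure, its limit distribution and its critical order. The adaptability observed by Ke and Tong follows, and robustness against observational noise holds up to a threshold of order $1/\ln n$. We have not treated other parameters of the logistic family, dynamical noise, or the crossover in which $\sigma d$ has a finite positive limit.

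## APPENDIX A: ORDINAL PATTERNS AND SYMBOLIC DYNAMICS

Throughout, $C$ and $c$ are positive constants that may depend on $p_0$ and may change from line to line. Null sets are ignored.

The inverse branches of $T$ are $\phi_0(u)=p_0u$ and $\phi_1(u)=1-p_1u$. The itinerary $w_0w_1\cdots$ of a uniform point has independent letters with probabilities $p_0,p_1$. For a word $b$, let $[b]$ be its cylinder interval. Write $p(b)$ and $q(b)$ for the products of its letter probabilities, so that $[b]$ has length $p(b)$ and $\nu[b]=q(b)$. The cylinders $[10^j]$ have 1 as an endpoint, and $[010^j]$ and $[110^j]$ adjoin the turning point.

Put $m=d-1$. A segment $x_0,\dots,x_m$ is described by $w=w_0\cdots w_{m-1}$ and the independent uniform point $u=x_m$. Denote its pattern by $\mathrm{pat}(w,u)$. Let $k<m$ be the index for which $x_{k+1}=\max(x_1,\dots,x_m)$, and let $w^*$ be $w$ with the letter $w_k$ changed.

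The first lemma is the tent-map case of the segmentations used in Ref. [16]. The role of periodic points in the second goes back to Ref. [17].

**Lemma 1.** The pattern determines $k$ and every $w_t$ with $t\ne k$.

**Proof.** Suppose that $x_t<x_k$ and $w_t=1$, or that $x_t>x_k$ and $w_t=0$. Then both points lie on one branch and $x_{t+1}>x_{k+1}$, which is impossible. **Q.E.D.**

**Lemma 2.** Let $z_t$ be the fixed point of $\phi_{w_t}\circ\cdots\circ\phi_{w_{m-1}}$, for $0\le t<m$. Then $\mathrm{pat}(w,u)=\mathrm{pat}(w,v)$ if and only if no $z_t$ lies between $u$ and $v$.

**Proof.** As $u$ varies, $x_t-u$ changes sign exactly at $z_t$. Any coincidence $x_i=x_j$ with $i<j$ gives $x_{i+m-j}=u$ after applying $T^{m-j}$. So the pattern can change nowhere else. **Q.E.D.**

**Lemma 3.** Put $J_k=\{y:Ty\ge x_{k+1}\}$ and $J_t=\phi_{w_t}(J_{t+1})$ for $t<k$. If $u$ lies in none of $J_0,\dots,J_k$, then $\mathrm{pat}(w^*,u)=\mathrm{pat}(w,u)$.

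**Proof.** Slide a point $y_k$ from $x_k$ to the other endpoint of $J_k$, and let $y_t=\phi_{w_t}(y_{t+1})$ for $t<k$. Keep $x_{k+1},\dots,x_m$ fixed. The final configuration is the segment $(w^*,u)$, so it suffices to exclude coincidences during the motion.

Suppose that $y_i=x_j$ with $i\le k<j$. Apply $T^s$ with $s=\min(k-i,m-j)$. If $s=m-j$, then $u\in J_{i+s}$, contrary to assumption. Otherwise $x_{j+s}\in J_k$ with $k<j+s<m$, contrary to the maximality of $x_{k+1}$.

In particular, $y_t<x_{k+1}$ throughout the motion for $1\le t\le k$. If $y_i=y_j$ with $i<j\le k$, then $y_{i+k-j}=y_k$. This gives $y_{i+k-j+1}\ge x_{k+1}$, a contradiction. **Q.E.D.**

Put $r_a=p_a^2q_a^{-\theta}$, so that $r_0+r_1=1$. Let $\rho<1$ be the largest of the numbers $p_a,q_a,r_a$, and let $q_{\min}=\min(q_0,q_1)$.

For $0<\delta<1$, let $\eta_\delta$ be the law of a point whose letters are drawn as follows. They have probabilities $r_a$ until the word $b$ drawn so far satisfies $q(b)\le\delta$, and probabilities $p_a$ afterwards.

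**Lemma 4.** For measurable $Z\subset[0,1]$, the pairs $(u,v)$ with $u\in Z$ and $\nu(I)\le\delta$ have area at most $C\delta^\theta\eta_\delta(Z)^{1/2}$. Moreover, $G(t)\asymp t^{-\theta}$ for $t\ge1$.

**Proof.** The words $b$ at which the first stage stops give the usual Moran partition of $[0,1]$ into cylinders. They satisfy

$$q_{\min}\delta<q(b)\le\delta,\qquad\sum_br(b)=1,\qquad p(b)^2=r(b)q(b)^\theta.$$

If $\nu(I)\le\delta$, at most $1/q_{\min}$ cylinders separate those of $u$ and $v$. By the Cauchy–Schwarz inequality, the area is at most

$$C\Big(\sum_b|Z\cap[b]|^2\Big)^{1/2}\Big(\sum_bp(b)^2\Big)^{1/2}\le C\big(\delta^\theta\eta_\delta(Z)\big)^{1/2}\delta^{\theta/2}.$$

For $Z=[0,1]$ the area is also at least $\sum_bp(b)^2\ge(q_{\min}\delta)^\theta$. Integrating these bounds in $G(t)=\int_0^\infty e^{-s}\,\mathrm{area}\{\nu(I)\le s/t\}\,ds$ proves the last claim. **Q.E.D.**

Now fix

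$$\delta=\frac{(\ln d)^3}{d},\qquad\ell=\Big\lceil\frac{5\ln d}{\ln(1/\rho)}\Big\rceil,\qquad\kappa=\Big\lfloor\frac{\ln d}{8\ln(1/q_{\min})}\Big\rfloor.$$

Then $\rho^\ell\le d^{-5}$, $\rho^\kappa=O(d^{-c})$, $q_{\min}^\kappa\ge d^{-1/8}$ and $\ell\ge40\kappa$.

Let $Q_d=\Pr[\Pi_0=\Pi_0']$. Let $E$ be the event that $\Pi_0=\Pi_0'$ and that, for some $0\le t\le\ell$, the differences $x_t-x_d$ and $x_t'-x_d'$ have opposite signs.

**Lemma 5.** We have

$$Q_d=S^{d-2}\big[G(d)+O(d^{-\theta-c})\big],\qquad\Pr[E]=O(S^dd^{-\theta-c}).$$

**Proof.** Under a new law $\mathbb P$, let $w$ have independent letters with probabilities $q_a$, and let $u,v$ be independent and uniform. Define $k$ and $w^*$ from $(w,u)$, and put

$$\Omega_1=\{\mathrm{pat}(w,u)=\mathrm{pat}(w,v)\},\qquad\Omega_2=\{\mathrm{pat}(w,u)=\mathrm{pat}(w^*,v)\}.$$

Let $\Omega=\Omega_1\cup\Omega_2$. Since $p(w)^2=S^mq(w)$, Lemma 1 gives

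$$Q_d=S^m\,\mathbb E\Big[1_{\Omega_1}+\frac{p(w^*)}{p(w)}1_{\Omega_2}\Big].\tag{A1}$$

The ratio in this formula is bounded. Call a quantity *negligible* if it is $O(d^{-\theta-c})$. Write $C_t=[w_t\cdots w_{t+\ell-1}]$ for $0\le t\le m-\ell$.

i) *Distant pairs.* Suppose that $C_t\subset I$ and $k\notin[t,t+\ell)$. The $t$th points of both segments then lie between $u$ and $v$, so the patterns differ. Hence, on $\Omega$, at most one of the independent cylinders $C_0,C_\ell,C_{2\ell},\dots$ lies in $I$.

If $\nu(I)>\delta$, each does so with probability at least $\delta-2\rho^\ell\ge\delta/2$. Their expected number is at least $c(\ln d)^2$. Thus $\Omega\cap\{\nu(I)>\delta\}$ has probability at most $e^{-c(\ln d)^2}$, which is negligible.

ii) *Irregular pairs and words.* Call a point *regular* if no word of length $\kappa$ occurs at two positions among the first $3\ell$ letters of its itinerary. Under $\eta_\delta$, each letter has conditional probability at most $\rho$ given the earlier ones. The irregular points therefore have measure at most $9\ell^2\rho^\kappa$.

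Call $(u,v)$ *good* if both points are regular and $\nu(I)\le\delta$. By Lemma 4, the good pairs have area $O(\delta^\theta)$, and the other pairs with $\nu(I)\le\delta$ have negligible area. Consequently an event is negligible on the good pairs if its conditional probability there is $O(d^{-c})$.

The points of a good pair share their first $2\kappa$ letters. Otherwise they first differ at some position $s<2\kappa$. By regularity $T^su$ lies in neither cylinder $[a10^{\kappa+1}]$, so one of these lies between $T^su$ and $T^sv$. This gives $\nu(I)\ge q_{\min}^{3\kappa+2}>\delta$ for large $d$. The common prefix $b$ of length $2\kappa$ has no period at most $\kappa$, again by regularity.

Apart from negligible probability, $w_1\cdots w_{m-1}$ contains two disjoint occurrences of $10^{\kappa+1}$. Indeed, it has at least $cd/\ln d$ disjoint blocks, each equal to this word with probability at least $cd^{-1/8}$. Changing one letter leaves an occurrence intact. We may thus assume in iv) and v) that the maximum $x_{k+1}$ of each segment lies in $[10^{\kappa+1}]$.

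iii) *Equal itineraries.* Fix a good pair and use Lemma 2. The itinerary of $z_t$ is the periodic repetition of $w_t\cdots w_{m-1}$.

For $t>m-\ell$, the event $z_t\in I\subset[b]$ is impossible if $m-t\le\kappa$, and otherwise has probability at most $\rho^\kappa$.

For $t\le m-\ell$, it agrees with $A_t=\{C_t\subset I\}$ unless $C_t$ contains $u$ or $v$. These exceptions have total probability at most $2m\rho^\ell$. Also $\mathbb P(A_t)=\nu(I)+O(\rho^\ell)$.

Events $A_t$ at distance at least $\ell$ depend on disjoint letters. Since $A_t$ forces $b$ to occur at position $t$, the event $A_t\cap A_{t+s}$ is empty for $1\le s\le\kappa$. For $s>\kappa$ it has probability at most $\rho^\kappa\delta$. The Poisson approximation quoted in Appendix B now gives

$$\mathbb P(\Omega_1\mid u,v)=e^{-m\nu(I)}+O\big(m\ell\delta^2+m\ell\delta\rho^\kappa+\ell\rho^\kappa+m\rho^\ell\big)=e^{-d\nu(I)}+O(d^{-c}).$$

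Together with i) and ii), this shows that $\mathbb P(\Omega_1)-G(d)$ is negligible.

iv) *Changed itineraries.* Let $\Sigma$ be the event that replacing $w$ by $w^*$ changes neither $\mathrm{pat}(w,u)$ nor $\mathrm{pat}(w,v)$.

On $\Omega$, one of the segments $(w,v)$ and $(w^*,v)$ has the same index $k$ as $(w,u)$. By Lemma 3, failure of $\Sigma$ then puts $u$ or $v$ in one of the intervals $J_t$ of its own segment.

If $k-t\le\ell$, that point has $0^{\kappa+1}$ among its first $3\ell$ letters and is irregular. If $k-t>\ell$, the point lies in $C_t$. This happens for some $t$ with probability at most $2m\rho^\ell$. Hence $\Omega\setminus\Sigma$ is negligible.

On $\Sigma$, the events $\Omega_1$ and $\Omega_2$ coincide. For fixed $u,v$, the map $w\mapsto w^*$ is an involution of $\Sigma\cap\Omega_1$. Each of its pairs contributes to Eq. (A1) the weight

$$\big(p(w)+p(w^*)\big)^2=S^{-1}\big(p(w)^2+p(w^*)^2\big).$$

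Thus $Q_d=S^{m-1}[\mathbb P(\Omega_1)+O(d^{-\theta-c})]$, which proves the first assertion.

v) *The event $E$.* As in Eq. (A1), its probability is at most $CS^m$ times the $\mathbb P$-probability of the corresponding triples in $\Omega$. Fix a good pair.

If $k<2\ell$, then $10^{\kappa+1}$ starts at one of the positions $1,\dots,2\ell$ of $w$. This has probability at most $2\ell\rho^\kappa$.

If $k\ge2\ell$, both $x_t$ and $x_t'$ lie in $C_t$ for every $t\le\ell$. Since $x_d=Tu$ and $x_d'=Tv$, opposite signs force $C_t$ to meet the interval $T(I)$. This has probability at most $(\ell+1)(\delta/q_{\min}+2\rho^\ell)$. Both bounds are $O(d^{-c})$. **Q.E.D.**

## APPENDIX B: PROOFS OF THE PROPOSITIONS

We use the Poisson approximation of Arratia, Goldstein and Gordon [18]. Suppose that each indicator in a finite family is independent of the collection outside its neighborhood. Let $b_1$ be the sum of products of the means over neighboring pairs, including equal pairs. Let $b_2$ be the sum of joint probabilities over distinct neighboring pairs. Then the family is within total variation $O(b_1+b_2)$ of independent Poisson variables with the same means. Its application to repeats follows the approach of Ref. [6].

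**Proof of Proposition 1.** A complete lattice is not a copy, so it contains the last letter of a Lempel–Ziv phrase. This gives the first inequality.

A complete Lempel–Ziv phrase either contains the last letter of a complete lattice or lies in a subword that is iterative or a copy. In the second case the phrase is iterative, since it is not a copy. Complete phrases are distinct words. An iterative word is determined by its length, its first letter and a successor map, so there are boundedly many of each length. Distinct iterative words of total length at most $n$ therefore number $O(\sqrt n)$. **Q.E.D.**

Let $M$ be the largest number of disjoint fork intervals in the pattern sequence.

**Lemma 6.** We have $C_L^p-1\le M$, and $C_L^p=1$ if and only if $M=0$. If no copy is longer than $R$, every fork interval of span at least $R$ contains the last letter of a complete lattice. In that case

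$$0\le M+1-C_L^p\le F_R,$$

where $F_R$ counts the forks of span less than $R$.

**Proof.** Every complete lattice contains a fork interval. A prefix of the whole sequence is never a copy, so the first lattice is completed exactly when a fork exists. A fork interval that contains no last letter of a complete lattice lies in a subword that is iterative or a copy. It must then be a copy. **Q.E.D.**

Each of our stationary sources is driven by independent, identically distributed variables $\zeta_t$, with $\Pi_i$ a fixed function of $\zeta_i,\zeta_{i+1},\dots$. For the tent map, $\zeta_t=w_t$.

**Lemma 7.** Suppose that $\Pr[\Pi_0=\alpha\mid\zeta_d,\zeta_{d+1},\dots]\le\beta^d$ for all patterns $\alpha$, with $\beta<1$ fixed. With probability at least $1-1/n$, no copy is longer than $R=d+\lceil3\ln n/\ln(1/\beta)\rceil$.

**Proof.** A copy of length $R$ gives $\Pi_t=\Pi_{t+s}$ for $R$ consecutive values of $t$. Replacing $s$ by its least multiple that is at least $d$ leaves at least $R-d$ such values. Keep every $d$th value and reveal the $\zeta_t$ backwards in time. The probability is at most $\beta^{R-d}\le n^{-3}$, and there are at most $n^2$ positions and shifts. **Q.E.D.**

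Write $\lambda=\lambda_d$ and $B_{a,b}=\{\Pi_a=\Pi_b',\ \Pi_{a+1}\ne\Pi_{b+1}'\}$, extending the sources to negative times by stationarity. We shall verify the following conditions for some $L$ with $d\le L=O(d)$.

(C1) Apart from probability $O(\lambda^3)$, $\Pi_0$ equals a function of $\zeta_0,\dots,\zeta_{L-1}$.

(C2) The conditional probabilities in Lemma 7 are at most some $\mu_d\le\beta^d$. Moreover, $d\mu_d=o(\sqrt\lambda)$ and $Q_d=O(\lambda)$.

(C3) $\sum_{s=1}^L\Pr[\Pi_0=\Pi_s]=o(\sqrt\lambda)$.

(C4) $\sum\Pr[B_{0,0}\cap B_{a,b}]=o(\lambda)$, summed over $0<\max(|a|,|b|)\le L$.

**Proof of Proposition 3 and of (C1)–(C4).**

i) *White noise.* Take $L=d$ and $\mu_d=Q_d=1/d!$. We first count overlapping windows, as in Ref. [9].

For $1\le a\le d$, the patterns $\Pi_0$ and $\Pi_a$ determine the order of $d+a$ points, apart from the interleaving of the first $a$ points with the last $a$. Hence

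$$\Pr[\Pi_0=\alpha,\ \Pi_a=\alpha']\le\binom{2a}{a}\frac1{(d+a)!}\le\frac{(4/d)^a}{d!}.\tag{B1}$$

Conditioning on the primed series and taking $a=1$ gives $\lambda=(1+O(1/d))/d!$. Conditions (C1) and (C2) follow.

For (C4), assume by symmetry that $|a|\ge|b|$, and condition on the primed series. By Eq. (B1), the sum is at most

$$\frac4{d!}\sum_{a=1}^d(2a+1)(4/d)^a=o(\lambda).$$

For (C3), suppose that $\Pi_0=\Pi_s$ with $s\le d$, and let $v_0,\dots,v_{d+s-1}$ be the ranks of the points involved. The map $v_t\mapsto v_{t+s}$ is the unique increasing bijection from $\{v_0,\dots,v_{d-1}\}$ onto the complement of $\{v_0,\dots,v_{s-1}\}$. Thus the set $\{v_0,\dots,v_{d-1}\}$ and the list $(v_0,\dots,v_{s-1})$ determine all ranks. It follows that

$$\Pr[\Pi_0=\Pi_s]\le\binom{d+s}{s}\frac1{d!}\le\frac{4^d}{d!},$$

which proves (C3).

ii) *Skew tent maps.* If $\Pi_0=\Pi_0'$ and $\Pi_1=\Pi_1'$, the patterns of order $d+1$ agree unless $E$ occurs. Therefore

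$$\lambda=Q_d-Q_{d+1}+O(\Pr[E]).$$

We have $G(d+1)\sim G(d)$, since $|G'(t)|\le CG(t/2)/t$. Lemmas 4 and 5 now give the stated asymptotics and $Q_d=O(\lambda)$. For $p_0=1/2$, $\nu$ is Lebesgue measure and $G(t)=2(t-1+e^{-t})/t^2$.

Put $p_+=\max(p_0,p_1)$, so that $p_+<\sqrt S$. The order of two points is decided at the first difference in their itineraries. The first $L$ letters thus determine $\Pi_0$ apart from probability $d^2p_+^{L-d}$. This proves (C1) when $L$ is a large multiple of $d$.

Lemma 1 gives (C2) with $\mu_d=p_+^{d-2}$. It also shows that $\Pi_0=\Pi_s$ forces $w_t=w_{t+s}$ for all but one $t<m$. This has probability at most $mp_+^{m-1}$, and (C3) follows.

For (C4), note that $\lambda\ge cS^m/d$, and distinguish three cases.

If $a\ne b$, fix the exceptional letter in each of the two pattern matches, in $m^2$ ways. The first set of letter equalities has probability $S^{m-1}$. Given it, the pairs $(w_t,w_t')$ are independent, and each letter has probability at most $\rho$. The second match requires $m-1$ letters, at distinct times, to equal letters at earlier times. The total probability is at most $m^2(S\rho)^{m-1}$.

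If $a=b$ and $|a|>\ell$, the two itineraries agree at $m+\ell-2$ or more positions, specified by the two exceptions. The probability is at most $m^2S^{m+\ell-2}=O(S^md^{-3})$, because $S\le\rho$.

If $a=b$ and $1\le|a|\le\ell$, shift time so that $a>0$. On $B_{0,0}$, some $x_t$ with $t\ge1$ compares with $x_d$ differently in the two series. The equality $\Pi_a=\Pi_a'$ forces $t<a$, so $E$ occurs.

The three cases have $O(d^2)$, $O(d)$ and $O(\ell)$ terms, respectively. Their sum is $o(\lambda)$. **Q.E.D.**

**Proof of Proposition 2.** Put $N=\lambda^{-1/2}$. Since $\lambda\le\beta^d$, we have $L=o(N)$. Consider a block of $(K+o(1))N$ consecutive patterns, with $K$ fixed.

i) *The forks form a Poisson process.* By (C1), a pair of span greater than $L$ is a fork with probability $\lambda+O(\lambda^3)$. Together with (C3), this shows that the expected number of forks of span at most $3L$ is $o(1)$. Discard those pairs.

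Replace each pattern by its approximation in (C1). This changes the block with probability $o(1)$, and changes each probability below by $O(\lambda^3)$. Call two pairs neighbors if an index of one is within $L$ of an index of the other. There are $O(N^3L)$ neighboring pairs of pairs, so the latter errors sum to $o(1)$, and $b_1=O(N^3L\lambda^2)=o(1)$.

If exactly two of the four indices are close, condition on their patterns. The other two patterns are independent, so the joint probability is at most $\mu_dQ_d$. These terms contribute $O(N^3L\mu_d\lambda)=o(1)$ to $b_2$, by (C2).

Otherwise the two left indices are close and the two right indices are close. The two groups are independent, and these terms contribute $O(N^2)\,o(\lambda)=o(1)$, by (C4).

The points $(i/N,j/N)$ of the forks therefore converge to a Poisson process of unit intensity on $\{0<s<t<K\}$.

ii) *Disjoint intervals.* A largest disjoint family is obtained by repeatedly choosing, among the intervals that start after the last chosen one ends, the interval that ends first. For the Poisson process, the successive waiting times are independent. Each exceeds $t$ when a triangle of area $t^2/2$ is empty.

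The size of this family is locally constant when the endpoints are distinct. Hence the count $M_K$ of the block converges in distribution to $\mathcal N(K)$. The total number of forks bounds $M_K$ and converges both in distribution and in expectation. The variables $M_K$ are thus uniformly integrable.

iii) *Copies.* For $R$ as in Lemma 7,

$$\mathrm E F_R\le n\big[o(\sqrt\lambda)+O(R\lambda)\big].$$

This is $o(\tau_n)$ in case (b), and in case (a) with $\tau>0$. Lemma 6 and ii) prove (a) for $\tau>0$. If $\tau=0$, apply ii) with $K$ arbitrarily small.

For (b), divide the series into blocks of length $\lceil KN\rceil$. The count $M$ is at least the sum of the block counts and exceeds it by at most one per boundary. Stationarity and uniform integrability give

$$\limsup_{n\to\infty}\mathrm E\Big|\frac M{\tau_n}-\sqrt{\frac2\pi}\Big|\le\frac{\mathrm E\big|\mathcal N(K)-K\sqrt{2/\pi}\big|+1}{K}.$$

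The increments have mean $\sqrt{\pi/2}$, so the right side tends to zero as $K\to\infty$ by the renewal theorem. Lemma 6 completes (b).

iv) *The critical order.* If there is no repeat at order $d$, there is none at any higher order. Thus

$$\{\text{no repeat at order }d\}\subset\{d^*\le d\}\subset\{M=0\}.$$

Pass to a subsequence on which $\tau_n\to\tau\in[0,\infty]$. By ii), $\Pr[M=0]\to e^{-\tau^2/2}$, which settles the case $\tau=\infty$.

If $M=0$, every repeat continues to the end of the sequence, so the last pattern equals an earlier one. By (C1)–(C3), this has probability $o(\sqrt\lambda)+O(n\lambda)$, which tends to zero for finite $\tau$. This proves (c). **Q.E.D.**

**Proof of Proposition 4.** Put $W=(2+\sigma d)^d$ and $g=\lceil d/2\rceil$.

i) *Overlapping repeats.* Suppose that $\Pi_i=\Pi_{i+s}$, and let $j$ be the least positive integer with $js\ge g$. Iterating the order isomorphism shows that the windows of length $d-(j-1)s\ge g$ at $i$ and $i+js$ have the same pattern. Every repeat therefore yields two specified disjoint windows of length $g$ with the same pattern.

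ii) *Probability of one pattern.* Consider a window of length $l\in\{g,d\}$, conditioned on all later variables.

Given any signal in $[0,1]$, the density of each $y_t$ is bounded by a single function whose integral is $A=1+1/(\sigma\sqrt{2\pi})$. By symmetry of the product of these functions, a pattern has probability at most $A^l/l!$. When $\sigma d\to\infty$, this is at most $W^{-l/d+o(1)}$.

For the symmetric tent map, take $\zeta_t=(w_t,\xi_t)$. Given the later variables, $y_t-1/2$ has a symmetric distribution, so its sign is a fair coin. A pattern of length $l$ is compatible with at most $l+1$ sign sequences. It therefore has probability at most $(l+1)2^{-l}$. When $\sigma d\to0$, this is $W^{-l/d+o(1)}$.

iii) *Upper bounds.* By i) and ii), a pair of span less than $d$ is a repeat with probability at most $W^{-1/2+o(1)}$. For larger spans the bound is $W^{-1+o(1)}$.

If $\gamma>2$, the expected number of repeats tends to zero. This proves (b), and also (a) in this range.

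If $\gamma\le2$, at most $n/\sqrt W$ disjoint intervals have span greater than $\sqrt W$. Counting all repeats of smaller span gives $\mathrm EM\le nW^{-1/2+o(1)}$. This is the upper bound in (a).

iv) *Lower bound.* Let $\gamma<2$. The function $T^sx-x$ has $2^s$ affine pieces, each of slope at least $2^{s-1}$ in absolute value. Hence, for $i\ne j$ and every $z$,

$$\Pr\big[\,|x_j-x_i-z|\le\epsilon\,\big]\le4\epsilon.\tag{B2}$$

The noise therefore reverses $O(\sigma d^2)$ pairs of a window on average. For any $\omega\to\infty$, it reverses at most $J=\lfloor\omega\sigma d^2\rfloor$ pairs with probability $1-o(1)$.

Lemma 2 allows at most $d2^{d-1}$ noiseless patterns. At most $\binom{d+J}{d}$ permutations have $J$ or fewer inversions, as their inversion tables show. If $\omega$ grows slowly enough, the noisy pattern thus lies, with probability $1-o(1)$, in a fixed set $\mathcal A$ of size at most $W^{1+o(1)}$.

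Put $L=d+\lceil3\log_2n\rceil$. The first $L$ letters determine $x_0,\dots,x_{d-1}$ to within $n^{-3}$. By Eq. (B2), $\Pi_0$ equals a function of $\zeta_0,\dots,\zeta_{L-1}$ apart from probability $O(d^2n^{-3})$. By ii), Lemma 7 applies with $R=O(\ln n)$.

Fix a small $\epsilon>0$, and divide the series into blocks of length $\lceil W^{1/2+\epsilon}\rceil=o(n)$. In the first half of a block, sample patterns at spacing $\max(L,R)$. With probability $1-o(1)$, these agree with independent, identically distributed patterns, of which $V\ge W^{1/2+\epsilon-o(1)}$ fall in $\mathcal A$.

The probability that $V$ such samples are distinct is largest for the uniform distribution. It is therefore at most $\exp[-V(V-1)/(2|\mathcal A|)]=o(1)$. By Markov's inequality, with probability tending to one, at least half the blocks contain a sampled repeat.

When no copy is longer than $R$, each such repeat leads within $R$ steps to a fork inside its block, of span at least $R$. Lemma 6 gives $C_L^p\ge cnW^{-1/2-\epsilon}$. Letting $\epsilon\to0$ proves (a).

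v) *Periodic signals.* Let the period be $P$. If $\sigma=0$ and $d\ge P$, every window contains all values of the signal. Its pattern then determines the window and its successor, so there is no fork.

If $\sigma>0$, a window of length $g$ contains $\lfloor g/P\rfloor$ independent, identically distributed observations. Each pattern has probability at most $1/\lfloor g/P\rfloor!$. By i), the probability of any repeat is at most $n^2/\lfloor g/P\rfloor!$, which tends to zero. This proves (c). **Q.E.D.**

---

[1] J. S. Shiner, M. Davison, and P. T. Landsberg, Phys. Rev. E **59**, 1459 (1999).

[2] D.-G. Ke and Q.-Y. Tong, Phys. Rev. E **77**, 066215 (2008).

[3] A. Lempel and J. Ziv, IEEE Trans. Inf. Theory **22**, 75 (1976).

[4] C. Bandt and B. Pompe, Phys. Rev. Lett. **88**, 174102 (2002).

[5] A. M. Zubkov and V. G. Mikhailov, Teor. Veroyatnost. i Primenen. **19**, 173 (1974).

[6] R. Arratia, D. Martin, G. Reinert, and M. S. Waterman, J. Comput. Biol. **3**, 425 (1996).

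[7] P. Collet, C. Giardinà, and F. Redig, Ann. Appl. Probab. **18**, 1581 (2008); V. Barros, L. Liao, and J. Rousseau, arXiv:1808.00078; B. Zhao, arXiv:2306.01628.

[8] A. Allen *et al.*, arXiv:2011.12179.

[9] A. Godbole and H. Swickheimer, arXiv:2310.14071.

[10] T. Gutjahr and K. Keller, Entropy **24**, 37 (2022).

[11] A. Schnurr, A. Silbernagel, and M. Ruiz Marín, arXiv:2410.18726.

[12] S. Zozor, D. Mateos, and P. W. Lamberti, arXiv:1310.1379.

[13] C. Quintero-Quiroz, S. Pigolotti, M. C. Torrent, and C. Masoller, arXiv:1503.07345.

[14] J. Ziv, IEEE Trans. Inf. Theory **24**, 405 (1978); D. S. Ornstein and B. Weiss, IEEE Trans. Inf. Theory **39**, 78 (1993).

[15] K. Keller and M. Sinn, Physica D **239**, 997 (2010).

[16] K. Archer, arXiv:1506.03464; S. Elizalde and K. Moore, arXiv:1711.05213.

[17] C. Bandt, G. Keller, and B. Pompe, Nonlinearity **15**, 1595 (2002).

[18] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989).
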